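\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{propn}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thrm]{Remark}
\numberwithin{equation}{section}

\title[Kohn--Sham equations with gradient corrections]{Local well-posedness and non-existence for Kohn--Sham equations with gradient corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional time-dependent Kohn--Sham equations with an exchange-correlation energy that depends on the gradient of the density. For any number of orbitals, local solvability is governed by an explicit \(3\times3\) matrix. If the density and this matrix are positive, the periodic problem is locally well-posed for large data in \(H^5\). Among data for which the matrix has a negative eigenvalue somewhere, generic ones have no solution of the same regularity. For the Perdew--Burke--Ernzerhof functional we obtain well-posedness on the torus above the density \(10^{-3}\), and generic non-existence on \(\R^3\). We prove an analogous dichotomy for the time-dependent Skyrme--Hartree--Fock equations of nuclear physics. No non-trapping condition is imposed.
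\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the time-dependent Kohn--Sham equations
\begin{equation}\label{eq:KS}
\left\{\begin{array}{l}
i\partial_t\varphi_j=\left(-\tfrac12\Delta+V(t)+w*\rho+v_{xc}\right)\varphi_j,\qquad 1\leq j\leq N,\vspace{0.2cm}\\
\rho=\sum_j|\varphi_j|^2,\qquad v_{xc}=\partial_\rho f(\rho,\nabla\rho)-\operatorname{div}\big(\partial_gf(\rho,\nabla\rho)\big),\vspace{0.2cm}\\
\varphi(0)=\phi
\end{array}\right.
\end{equation}
on \(\Omega=\R^3\) or a flat torus \(\Omega=\T^3\). Here \(w\) is the Coulomb kernel of \(\Omega\), and the exchange-correlation density \(f(\rho,g)\) is real and smooth on \((0,\infty)\times\R^3\). The external potential \(V(t)\) is a smooth family of bounded operators on \(H^r\) for each integer \(r\geq0\). This allows smooth local and non-local pseudopotentials. Physical initial data lie in the complete metric space
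\[
\cM^s=\Big\{\phi\in H^s(\Omega;\C^N):\int\overline{\phi_j}\phi_l\,dx=n_j\delta_{jl}\Big\},
\]
where the occupation numbers \(n_j>0\) are fixed.

If \(f\) is independent of \(g\), the equation is semilinear. Such models have a well-developed Cauchy theory \cite{BFF,Je,PS,SCB}, as do the Hartree equations \cite{CG}. Computations, however, commonly use a generalized gradient approximation, such as the functional of Perdew--Burke--Ernzerhof (PBE) \cite{PBE}. Ground states of gradient-corrected models were studied by Anantharaman--Canc\`es \cite{AC}, but to our knowledge the Cauchy problem has remained open. The difficulty is that \(v_{xc}\) contains two derivatives of \(\varphi\), so \eqref{eq:KS} is a quasilinear system with a matrix-valued principal part.

Even for the linear equation \((i\partial_t+\Delta+b(x)\cdot\nabla)u=0\), well-posedness in \(L^2\) requires the Mizohata condition \cite{Mz}
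\begin{equation}\label{eq:Mz}
\sup_{x,\ |\theta|=1,\ R>0}\left|\int_0^R\re b(x+r\theta)\cdot\theta\,dr\right|<\infty.
\end{equation}
The large data results of Kenig--Ponce--Vega \cite{KPV} and Marzuola--Metcalfe--Tataru \cite{MMT} control first order terms by local smoothing and so require a non-trapping condition. This always fails on a torus. For a single Hamiltonian equation on a torus, Feola--Iandoli \cite{FI} and Iandoli \cite{I} proved well-posedness by diagonalising the principal symbol and using a modified energy. A related gauge was used for the Euler--Korteweg system in \cite{BDD}. These methods are suited to \(N=1\). For \(N\geq2\) the eigenvalues of the symbol of \eqref{eq:KS} may cross.

Our main result is stated in terms of the symmetric matrix
\begin{equation}\label{defn:S}
S(\rho,g)=I+4\rho\,\partial_g^2f(\rho,g).
\end{equation}

\begin{thrm}\label{thrm:KS}
Let \(N\geq1\) and \(s\geq5\), and write \(\rho_0=|\phi|^2\).

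a) If \(\Omega=\T^3\) and \(s\) is an odd integer, then \eqref{eq:KS} is locally well-posed on the open set of \(\phi\in H^s\) such that \(\rho_0>0\) and \(S(\rho_0,\nabla\rho_0)\) is positive definite everywhere.

b) On either domain, consider the open set of \(\phi\in\cM^s\) such that, at some point, \(\rho_0>0\) and \(S(\rho_0,\nabla\rho_0)\) has a negative eigenvalue. Outside a meagre subset, these data have no \(H^{\lfloor s\rfloor}\) solution on \([0,T]\) for any \(T>0\).

c) Let \(\Omega=\R^3\). Suppose that the finite limit
\begin{equation}\label{defn:f0}
f_0(g)=\lim_{\rho\to0}\rho^{-4/3}f(\rho,\rho^{4/3}g)
\end{equation}
exists for every \(g\), and that \(f_0\) is bounded above and not constant. Then the data that have an \(H^{\lfloor s\rfloor}\) solution for some \(T>0\) form a meagre subset of \(\cM^s\).
\end{thrm}

An \emph{\(H^m\) solution} is a function in \(L^\infty([0,T];H^m)\cap C([0,T];L^2)\) with the given initial value that satisfies the equation on the open set where the nonlinearity is defined. For \eqref{eq:KS} this set is \(\{\rho>0\}\). \emph{Local well-posedness} on an open subset of \(H^s\) means that each of its points has a neighbourhood and a time \(T>0\) for which \(H^s\) solutions exist, are unique, and depend continuously on the data as elements of \(C([0,T];H^s)\).

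For the PBE functional, which we recall in Section \ref{sect:apps}, the conditions can be made explicit. We use atomic units, and \(\mu=0.21951\ldots\) is the gradient coefficient of PBE exchange.

\begin{cor}\label{cor:PBE}
Let \(\rho_c=9\mu^3/(8\pi^5)\approx3.9\times10^{-5}\). In the sense of Theorem \ref{thrm:KS}, the following holds for every \(N\).
\begin{center}\renewcommand{\arraystretch}{1.4}\upshape\small
\begin{tabular}{c|c|c}
\textbf{Functional}&\textbf{Well-posed on \(\T^3\)}&\textbf{Generic non-existence}\\\hline
PBE exchange with&\(\min\rho_0>\rho_c\)&on \(\T^3\) if \(0<\min\rho_0<\rho_c\),\\
local correlation&&and on \(\R^3\)\\\hline
Full PBE&\(\min\rho_0>10^{-3}\)&on \(\R^3\)
\end{tabular}
\end{center}
\end{cor}

We deduce these statements from a result for general Hamiltonian systems on \(\Omega=\R^d\) or \(\T^d\). Identify \(\C^N\) with \(\R^{2N}\) and let \(J=-J^T=-J^{-1}\) be multiplication by \(i\). Write \(Zu=(u,\nabla u)\), and let \(F(u,p)\) be smooth and real on an open set \(U\subset\R^{2N}\times(\R^{2N})^d\). Summing over repeated spatial indices, we consider
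\begin{equation}\label{eq:pde}
\left\{\begin{array}{l}
J\partial_tu=G(u)+\cN(t,u),\qquad G(u)=F_u(Zu)-\partial_i\big(F_{p_i}(Zu)\big),\vspace{0.2cm}\\
u(0)=\phi,
\end{array}\right.
\end{equation}
where
\[
\cN(t,u)=V(t)u+\mathcal C(u,u,u)+\nabla W(u).
\]
Here \(V\) is as above and \(W\in C^4(\R^{2N})\) satisfies \(\nabla W(0)=0\). Each component of \(\mathcal C(v_1,v_2,v_3)\) is a linear combination of terms \((w*(v_1^av_2^b))v_3^c\) with \(w\in L^1+L^\infty\), where superscripts denote components. This covers both the direct and the exchange Coulomb terms. The principal symbol of the linearisation of \(G\) is the symmetric matrix
\[
A(z,\xi)=A^{ij}(z)\xi_i\xi_j,\qquad A^{ij}=F_{p_ip_j}.
\]
We call \(z\in U\) \emph{elliptic} if \(A(z,\xi)>0\) for all \(\xi\neq0\), which is the Legendre--Hadamard condition. We call \(z\) \emph{unstable} if \(J^{-1}A(z,\xi)\) has an eigenvalue off the imaginary axis for some \(\xi\). Both conditions are open.

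To include orthogonality constraints we consider closed sets \(\cM\subset H^s\) such that, for each \(\phi\in\cM\),
\begin{equation}\label{cond:M}
\operatorname{dist}_{H^s}(\phi+h,\cM)\leq C_\phi\|h\|_{L^2}
\end{equation}
whenever \(\|h\|_{H^s}\leq1\) and \(\|h\|_{L^2}\) is sufficiently small. The whole space has this property. So does \(\cM^s\): the Gram matrices of \(\phi+h\) and \(\phi\) differ by \(O(\|h\|_{L^2})\), so multiplication by a constant matrix \(I+O(\|h\|_{L^2})\) restores the constraints.

\begin{thrm}\label{thrm:gen}~

a) Let \(s>\frac d2+3\) be an odd integer, and let \(W=0\) unless \(s=5\). If \(\Omega=\R^d\), assume \(0\in U\) and \(F_u(0)=0\). Then \eqref{eq:pde} is locally well-posed on the set of \(\phi\in H^s\) for which \(Z\phi(\Omega)\) is contained in a compact set \(K\) of elliptic points. For a given equation, the existence time depends only on \(K\) and a bound for \(\|\phi\|_{H^s}\).

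b) Let \(W=0\), let \(m>\frac d2+3\) be an integer and let \(m\leq s<m+1\). Suppose \(\cM\subset H^s\) is closed and satisfies \eqref{cond:M}. Then the set of \(\phi\in\cM\) such that \(Z\phi(x)\) is unstable for some \(x\), and \eqref{eq:pde} has an \(H^m\) solution for some \(T>0\), is meagre in \(\cM\).
\end{thrm}

Our second application is to the Skyrme--Hartree--Fock equations \cite{EBGKV}, whose variational theory was studied by Gogny--Lions \cite{GL}. For \(q\in\{\mathrm n,\mathrm p\}\) let \(\psi_q\) be a finite family of \(\C^2\)-valued orbitals. With \(\boldsymbol\sigma\) the Pauli matrices and a sum over orbitals understood, put
\begin{gather*}
\rho_q=|\psi_q|^2,\qquad\tau_q=|\nabla\psi_q|^2,\qquad\mathbf j_q=\im\psi_q^\dagger\nabla\psi_q,\\
\mathbf s_q=\psi_q^\dagger\boldsymbol\sigma\psi_q,\qquad\mathbf J_q=\im\psi_q^\dagger(\nabla\times\boldsymbol\sigma)\psi_q.
\end{gather*}
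The equations are \(i\partial_t\psi=\delta E/\delta\overline\psi\), where \(E\) is the sum of the direct and exchange Coulomb energies of the protons and the integral of
\begin{equation}\label{defn:Skyrme}
\begin{aligned}
&\sum_qb_q\tau_q+\sum_{q,q'}\Big(C^\tau_{qq'}(\rho_q\tau_{q'}-\mathbf j_q\cdot\mathbf j_{q'})+C^\nabla_{qq'}\nabla\rho_q\cdot\nabla\rho_{q'}\Big)\\
&\quad+\sum_{q,q'}C^{so}_{qq'}\big(\nabla\rho_q\cdot\mathbf J_{q'}-(\nabla\times\mathbf s_q)\cdot\mathbf j_{q'}\big)+W_0(\psi)+|\psi|^{2\alpha}W_1(\psi).
\end{aligned}
\end{equation}
The coupling matrices are real and symmetric, \(W_0,W_1\) are real homogeneous quartic polynomials and \(\alpha>0\). We assume \(b_q>0\) and \(C^\tau_{qq'}\geq0\), and define
\[
B_q=b_q+\sum_{q'}C^\tau_{qq'}\rho_{q'},\qquad\mathsf X_{qq'}=B_q\delta_{qq'}+4\sqrt{\rho_q\rho_{q'}}\,C^\nabla_{qq'}.
\]

\begin{thrm}\label{thrm:Skyrme}
Let \(\Omega=\R^3\) or \(\T^3\). The Skyrme--Hartree--Fock equations are locally well-posed on the set of data in \(H^5\) for which \(\mathsf X\) is positive definite everywhere. For \(s\geq5\), consider the \(H^s\) data that are orthonormal within each species and for which \(\mathsf X\) has a negative eigenvalue somewhere. Those that have an \(H^{\lfloor s\rfloor}\) solution for some \(T>0\) form a meagre subset.
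\end{thrm}

In particular, if \(C^\nabla\) is positive semi-definite the equations are locally well-posed on all of \(H^5\), whatever the strength of the spin-orbit coupling.

The obstacle to Theorem \ref{thrm:gen}(a) is that spatial derivatives of \(u\) satisfy equations with first order terms of the kind restricted by \eqref{eq:Mz}. For a single equation these can be conjugated away by a scalar weight. In place of a weight we use the operator \((J^{-1}L)^k\), where \(L\) is the linearisation of \(G\). Along a solution this amounts to differentiating \(k\) times in \(t\). For \(s=2k+1\), the function \(v=\partial_t^ku\) solves
\[
J\partial_tv=Lv+h,\qquad h\in L^\infty H^1,
\]
and the Hessian of the energy then controls \(v\) without diagonalisation. This mechanism is not new. Trading time derivatives for space derivatives is classical \cite{DH,K2}, and symmetrisers depending on the solution go back to Kato \cite{K1}. Shatah--Zeng \cite[Appendix A]{SZ} give a closely related abstract existence theorem. We give a direct proof, since we need an explicit regularity threshold and potentials \(W\) that are only \(C^4\).

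For part (b) we test the equation against rescaled decaying solutions of a frozen system. This shows that any datum with a solution has extra regularity in one microlocal direction. Testing with wave packets goes back to \cite{Mz} (see also \cite{JO}), and Kondo--Okamoto \cite{KO} combined it with the Baire category theorem for semilinear equations on the line. The instability is related to the finite-size instabilities known for Skyrme functionals \cite{LBDM}. For one gradient functional, instabilities in the tail of the density were observed numerically in \cite{Ga}.

Section \ref{sect:spaces} contains the nonlinear and elliptic estimates, and Section \ref{sect:lin} treats the linearised flow. The two parts of Theorem \ref{thrm:gen} are proved in Sections \ref{sect:wp} and \ref{sect:ill}. In Section \ref{sect:apps} we deduce the remaining results.

\begin{rk}
We do not treat point nuclei, well-posedness for \eqref{eq:KS} with vanishing density, or the borderline case in which \(S\) or \(\mathsf X\) is non-negative but singular. The non-existence statements concern generic data in a fixed space \(H^s\). They do not rule out solutions for particular data, or solutions of lower regularity than \(H^{\lfloor s\rfloor}\).
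\end{rk}

\section{Function spaces and estimates}\label{sect:spaces}

\subsection{Definitions}
We write \(\|\cdot\|_r\) for the \(H^r\) norm and \(\ip\cdot\cdot\) for the real \(L^2\) pairing. In Sections \ref{sect:spaces}--\ref{sect:wp} we work under the hypotheses of Theorem \ref{thrm:gen}(a), with integer Sobolev indices and times in \([0,1]\). We set
\[
s=2k+1,\qquad\sigma=s-3=2k-2,
\]
so that \(\sigma>\frac d2\) and \(\sigma\geq2\).

Fix \(M>0\) and a compact set \(K\) of elliptic points. Choose \(\delta>0\) so that the closed \(\delta\)-neighbourhood \(K_\delta\) of \(K\) also consists of elliptic points. After multiplying by a cutoff equal to \(1\) near \(K_\delta\), we may assume that \(F\) is globally defined, smooth and compactly supported. Let
\[
\cU=\{u\in H^{s-1}:\|u\|_{s-1}\leq M+1,\ Zu(\Omega)\subset K_\delta\}.
\]
Constants may always depend on \(M\), \(K\) and the equation. The letter \(\omega\) denotes a modulus of continuity. The letter \(\Pi\) denotes either the identity or the orthogonal projection \(\Pi_\nu\) onto frequencies \(|\xi|\leq\nu\), and all estimates are uniform in \(\Pi\).

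We use the standard product estimate
\begin{equation}\label{est:prod}
\|v_1v_2\|_{r-a-b}\lesssim\|v_1\|_{r-a}\|v_2\|_{r-b},\qquad r>\tfrac d2,\quad a,b\geq0,\quad a+b\leq r.
\end{equation}
We also use that, for smooth \(\Phi\) and \(r>\frac d2\), the map \(z\mapsto\Phi(z)-\Phi(0)\) is Lipschitz on bounded subsets of \(H^r\). In particular, \(\Phi(z)\) is a multiplier on \(H^{r'}\) for \(0\leq r'\leq r\).

By the Leibniz rule, the product in \eqref{est:prod} also lies in \(W^{r-a-b,1}\). Hence \(w*(v_1v_2)\in H^{r-a-b}+W^{r-a-b,\infty}\), and
\begin{equation}\label{est:tri}
\|\mathcal C(v_1,v_2,v_3)\|_{r-a-b-c}\lesssim\|v_1\|_{r-a}\|v_2\|_{r-b}\|v_3\|_{r-c}
\end{equation}
for \(r>\frac d2\), \(a,b,c\geq0\) and \(a+b+c\leq r\). On bounded subsets of \(H^s\), the function \(\nabla^2W(u)\) is bounded in \(W^{1,\infty}\), so on such sets
\begin{equation}\label{est:Nlip}
\|\cN(t,u)-\cN(t,\tilde u)\|_1\lesssim\|u-\tilde u\|_1.
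\end{equation}

\subsection{Elliptic estimates}
The linearisation \(L(u)=DG(u)\) is the symmetric operator
\[
\ip{L(u)v}{v'}=\int F''(Zu)[Zv,Zv']\,dx.
\]

\begin{propn}\label{propn:L}
Let \(-1\leq r\leq s-3\).

a) (Boundedness) For \(u,\tilde u\) in a bounded subset of \(H^{s-1}\),
\begin{equation}\label{est:Lbd}
\|L(u)v\|_r\lesssim\|v\|_{r+2},\qquad\|(L(u)-L(\tilde u))v\|_r\lesssim\|u-\tilde u\|_{s-1}\|v\|_{r+2}.
\end{equation}
If \(r=\pm1\), then \(\|u-\tilde u\|_{s-1}\) may be replaced by \(\|u-\tilde u\|_{s-2}\).

b) (Coercivity) There are \(c,\Lambda>0\) such that, for \(u\in\cU\),
\begin{equation}\label{est:Garding}
\ip{(L(u)+\Lambda)v}{v}\geq c\|v\|_1^2.
\end{equation}

c) (Elliptic estimate) For \(u\in\cU\) and \(v=\Pi v\in H^{r+2}\),
\begin{equation}\label{est:ell}
\|v\|_{r+2}\lesssim\|\Pi L(u)v\|_r+\|v\|_{r+1}.
\end{equation}
\end{propn}

\begin{proof}
a) Up to a constant, \(F''(Zu)\) lies in \(H^{s-2}\), and \(0\leq r+1\leq s-2\). So \eqref{est:Lbd} follows from \eqref{est:prod}. If \(r=\pm1\) then \(r+1\leq\sigma\), and it is enough to estimate the difference of the coefficients in \(H^\sigma\).

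b) This is G\aa rding's inequality. For constant coefficients \(A^{ij}(z)\), \(z\in K_\delta\), it follows from Plancherel's theorem. Since \(F''(Zu)\) is bounded in \(W^{1,\infty}\), the general case follows from a sufficiently fine partition of unity.

c) Let \(|\alpha|\leq r+1\). The commutator \([\partial^\alpha,F''(Zu)]Zv\) is a sum of products of
\[
\partial^\beta\big(F''(Zu)\big)\in H^{\sigma-(|\beta|-1)}\quad\text{and}\quad\partial^{\alpha-\beta}Zv\in H^{|\beta|-1},
\]
with \(1\leq|\beta|\leq\sigma+1\). The norm of the second factor is \(O(\|v\|_{r+1})\). By \eqref{est:prod}, \(\|[\partial^\alpha,L(u)]v\|_{-1}\lesssim\|v\|_{r+1}\). Since \(v=\Pi v\),
\[
\ip{L(u)\partial^\alpha v}{\partial^\alpha v}=\ip{\partial^\alpha\Pi L(u)v}{\partial^\alpha v}+O(\|v\|_{r+1}\|v\|_{r+2}).
\]
Apply \eqref{est:Garding} to \(\partial^\alpha v\) and sum over \(\alpha\).
\end{proof}

\subsection{Multilinear estimates}
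For a function \(u(t)\) we write \(u_a=\partial_t^au\) and \(\bu=(u_0,\dots,u_k)\). We measure such tuples in
\[
X^r=\prod_{a=0}^kH^{r-2a},\qquad r\in\{s-1,s\}.
\]
Set \(Q_0=\cN(t,u_0)\). For \(1\leq j\leq k\), let \(Q_j(t,\bu)\) be the expression in \(t,u_0,\dots,u_j\) that the chain rule produces in
\begin{equation}\label{defn:Q}
\partial_t^j\big(G(u)+\cN(t,u)\big)=L(u)u_j+Q_j(t,\bu).
\end{equation}

\begin{propn}\label{propn:Q}~

a) (Lower order bounds) For \(0\leq j\leq k\), the map
\[
Q_j\colon[0,1]\times X^{s-1}\to H^{s-2-2j}
\]
is bounded and uniformly continuous on bounded sets.

b) (Top order bounds) On bounded subsets of \([0,1]\times X^s\), the map \(Q_k\) is bounded in \(H^1\) and
\begin{equation}\label{est:Qk}
\|Q_k(t,\bu)-Q_k(t,\tilde\bu)\|_1\lesssim\|\bu-\tilde\bu\|_{X^s}+\omega(\|u_0-\tilde u_0\|_{s-1}).
\end{equation}
\end{propn}

\begin{proof}
Let \(\bu\in X^{s-\theta}\), where \(\theta=1\) for part (a) and \(\theta=0\) for part (b).

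\textbf{Terms from \(G\).} These occur only for \(j\geq2\). They have the form
\[
\partial^\alpha\big(\Phi(Zu_0)\,Zu_{a_1}\cdots Zu_{a_l}\big),\qquad|\alpha|\leq1,\quad l\geq2,\quad a_i\geq1,\quad\sum a_i=j,
\]
with \(\Phi\) smooth. We have \(Zu_a\in H^{\sigma-(2a-2+\theta)}\), and since \(l\geq2\),
\[
\sum_i(2a_i-2+\theta)\leq2j-4+2\theta\leq\sigma.
\]
By \eqref{est:prod} with \(r=\sigma\), the product lies in \(H^{s+1-2j-2\theta}\). So each term defines a map \(X^{s-\theta}\to H^{s-2j-2\theta}\) that is Lipschitz on bounded sets. These are the required spaces.

\textbf{Terms from \(V\) and \(\mathcal C\).} By the hypothesis on \(V\), and \eqref{est:tri} with \(r=s-\theta\), these are Lipschitz on bounded sets with values in \(H^{s-\theta-2j}\).

\textbf{Terms from \(W\).} Here \(s=5\), \(k=2\) and \(d\leq3\). For \(j=0,1,2\) the terms are
\[
\nabla W(u_0),\qquad\nabla^2W(u_0)u_1,\qquad\nabla^2W(u_0)u_2+\nabla^3W(u_0)[u_1,u_1].
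\]
We have \(H^4\subset W^{2,\infty}\), and \(\nabla^4W\) is uniformly continuous on bounded sets. By the chain rule,
\[
u_0\mapsto\big(\nabla W(u_0),\nabla^2W(u_0),\nabla^3W(u_0)\big)\in H^3\times W^{1,\infty}\times W^{1,\infty}
\]
is bounded and uniformly continuous on bounded subsets of \(H^4\). Both parts follow, because \(H^2\) is an algebra and \(W^{1,\infty}\) functions are multipliers on \(L^2\) and \(H^1\).
\end{proof}

\subsection{Recovering spatial derivatives}
Given \(t\) and \(u\in H^{s-1}\), we define \(\bu=\cJ_\Pi(t,u)\) recursively by \(u_0=u\) and
\begin{equation}\label{defn:jet}
Ju_1=\Pi\big(G(u)+Q_0\big),\qquad Ju_{j+1}=\Pi\big(L(u)u_j+Q_j\big),\quad1\leq j<k.
\end{equation}

\begin{propn}\label{propn:jet}~

a) For \(r\in\{s-1,s\}\), the map \(\cJ_\Pi\colon[0,1]\times H^r\to X^r\) is bounded and uniformly continuous on bounded sets, uniformly in \(\Pi\). As \(\nu\to\infty\), \(\cJ_{\Pi_\nu}\to\cJ_I\) uniformly on compact sets.

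b) If \(u=\Pi u\in\cU\cap H^s\) and \(\bu=\cJ_\Pi(t,u)\), then
\begin{equation}\label{est:recover}
\|u\|_s\leq C(1+\|u_k\|_1),
\end{equation}
where \(C\) does not depend on \(\|u\|_s\).

c) Let \(u,\tilde u\in\cU\) lie in a bounded subset of \(H^s\). If \(\bu=\cJ_I(t,u)\) and \(\tilde\bu=\cJ_I(\tilde t,\tilde u)\), then
\begin{equation}\label{est:recoverdiff}
\|\bu-\tilde\bu\|_{X^s}\lesssim\|u_k-\tilde u_k\|_1+\omega\big(|t-\tilde t|+\|u-\tilde u\|_{s-1}\big).
\end{equation}
\end{propn}

\begin{proof}
a) The map \(G\colon H^r\to H^{r-2}\) is Lipschitz on bounded sets. Boundedness and uniform continuity follow by induction from \eqref{est:Lbd} and Proposition \ref{propn:Q}(a). The same induction gives pointwise convergence, and equicontinuity makes it uniform on compact sets.

b) Differentiating the first identity of \eqref{defn:jet} in space, we have
\begin{equation}\label{eq:ellsys}
\Pi L(u)\partial_iu=\partial_i(Ju_1-\Pi Q_0),\qquad\Pi L(u)u_j=Ju_{j+1}-\Pi Q_j.
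\end{equation}
We apply \eqref{est:ell} with \(r=s-3\) and \(r=s-2j-2\) respectively. For \(0\leq j<k\) this gives
\[
\|u_j\|_{s-2j}\lesssim\|u_{j+1}\|_{s-2j-2}+\|Q_j\|_{s-2j-2}+\|u_j\|_{s-2j-1}.
\]
The last two terms are bounded on \(\cU\), by part (a) with \(r=s-1\) and Proposition \ref{propn:Q}(a). Downward induction on \(j\) gives \eqref{est:recover}.

c) Subtract the identities \eqref{eq:ellsys} for \(u\) and \(\tilde u\), and repeat the argument. The additional terms \((L(u)-L(\tilde u))\partial_i\tilde u\) and \((L(u)-L(\tilde u))\tilde u_j\) are \(O(\|u-\tilde u\|_{s-1})\) in the relevant norms by \eqref{est:Lbd}. The differences of the lower order terms are controlled by their uniform continuity on bounded subsets of \([0,1]\times H^{s-1}\).
\end{proof}

\section{Linear estimates}\label{sect:lin}

We call a curve \(u\colon[0,T]\to\cU\) \emph{\(B\)-admissible} if it is Lipschitz with values in \(H^{s-2}\), with constant at most \(B\). For such a curve we set \(P(t)=L(u(t))+\Lambda\). The coefficients of \(P\) are Lipschitz in time with values in \(H^\sigma\), up to a constant. So \(P\) is differentiable almost everywhere, and by Proposition \ref{propn:L}(a),
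\begin{equation}\label{est:Pdot}
\|\dot Pv\|_{-1}\lesssim B\|v\|_1,\qquad\|\dot Pv\|_1\lesssim B\|v\|_3.
\end{equation}
We consider the equation
\begin{equation}\label{eq:lin}
J\partial_tv=\Pi(Pv+h).
\end{equation}

\subsection{The energy estimate}

\begin{propn}\label{propn:energy}
If \(h\in L^1H^1\) and \(v=\Pi v\in L^\infty H^3\) solves \eqref{eq:lin}, then
\begin{equation}\label{est:energy}
\|v(t)\|_1\leq Ce^{CBt}\Big(\|v(0)\|_1+\int_0^t\|h\|_1\,dt'\Big),
\end{equation}
with \(C\) independent of \(B\). The same is true if \(P\) is an average of operators associated with \(B\)-admissible curves.
\end{propn}

\begin{proof}
The equation gives \(v\in W^{1,1}H^1\), so \(E=\ip{Pv}{v}\) is absolutely continuous. By Proposition \ref{propn:L}, \(E\sim\|v\|_1^2\). Since \(J^{-1}\) is skew and commutes with \(\Pi\), we have \(\ip{Pv}{J^{-1}\Pi Pv}=0\). Therefore
\[
\dot E=\ip{\dot Pv}{v}+2\ip{Pv}{J^{-1}\Pi h}\lesssim BE+E^{1/2}\|h\|_1,
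\]
and Gr\"onwall's inequality applies. Every property of \(P\) used here is preserved by averaging.
\end{proof}

\subsection{Solvability}

\begin{propn}\label{propn:linWP}
Let \(\Pi=I\). Given \(v(0)\in H^1\) and \(h\in L^1H^1\), the equation \eqref{eq:lin} has a unique solution in \(L^\infty H^1\). It belongs to \(C([0,T];H^1)\) and satisfies \eqref{est:energy}. If \(v(0)\in H^3\) and \(h\in C^1([0,T];H^1)\), then \(v\in L^\infty H^3\).
\end{propn}

\begin{proof}
\textbf{Existence.} First take \(v(0)\in H^3\) and \(h\in C^1H^1\). Let \(y\) solve the linear ordinary differential equation \eqref{eq:lin} with \(\Pi=\Pi_\nu\) and \(y(0)=\Pi_\nu v(0)\). By \eqref{est:ell} and interpolation,
\[
\|y\|_3\lesssim\|\dot y\|_1+\|y\|_1+\|h\|_1.
\]
The derivative \(\dot y\) solves the same equation with source \(\dot Py+\dot h\), and \(\dot y(0)\) is bounded in \(H^1\). Apply \eqref{est:energy} to \(y\) and \(\dot y\), and use \eqref{est:Pdot} and Gr\"onwall's inequality. This bounds \(y\) in \(L^\infty H^3\cap W^{1,\infty}H^1\) uniformly in \(\nu\). A weak-\(*\) limit solves \eqref{eq:lin} with \(\Pi=I\). For general data, \eqref{est:energy} and density give a solution in \(C([0,T];H^1)\) that obeys \eqref{est:energy}.

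\textbf{Uniqueness.} Suppose \(v\in L^\infty H^1\) solves the homogeneous equation with \(v(0)=0\). Reversing time in the previous step, we find a solution \(y\in L^\infty H^3\cap W^{1,\infty}H^1\) of the homogeneous equation on \([0,t_1]\) with any prescribed value \(y(t_1)\in H^3\). Then
\[
\frac d{dt}\ip{Jv}{y}=\ip{Pv}{y}-\ip{v}{Py}=0,
\]
so \(v(t_1)=0\).
\end{proof}

\section{Proof of Theorem \ref{thrm:gen}(a)}\label{sect:wp}

We prove existence, uniqueness and continuous dependence for data with \(\|\phi\|_s\leq M\) and \(Z\phi(\Omega)\subset K\). This suffices, since after enlarging \(M\) and \(K\) these data include a neighbourhood of any given one. Choose \(\eta\in(0,1)\) such that \(\|v\|_{s-1}\leq\eta\) implies \(\|Zv\|_{L^\infty}\leq\delta\). Then the convex set \(\{u:\|u-\phi\|_{s-1}\leq\eta\}\) is contained in \(\cU\).

\subsection{Approximate solutions}
Let \(u=u^\nu\) solve
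\begin{equation}\label{eq:Galerkin}
J\partial_tu=\Pi_\nu\big(G(u)+\cN(t,u)\big),\qquad u(0)=\Pi_\nu\phi.
\end{equation}
This is an ordinary differential equation in \(\Pi_\nu L^2\). Its right-hand side is \(C^k\), and is Lipschitz on bounded sets. So \(u\) is \(C^{k+1}\) in time and exists as long as it stays bounded. By \eqref{defn:Q}, its time derivatives are given by \(\bu=\cJ_{\Pi_\nu}(t,u)\), and
\begin{equation}\label{eq:top}
J\partial_tu_k=\Pi_\nu(Pu_k+h),\qquad h=Q_k(t,\bu)-\Lambda u_k.
\end{equation}

Take \(\nu\) large enough that \(\|\Pi_\nu\phi-\phi\|_{s-1}\leq\eta/4\). Suppose that on some initial interval
\begin{equation}\label{est:boot}
\|u\|_s\leq R,\qquad\|u-\phi\|_{s-1}\leq\eta.
\end{equation}
By Propositions \ref{propn:jet}(a) and \ref{propn:Q}(b), there is \(B=B(R)\geq1\) such that \(u\) is \(B\)-admissible and \(\|h\|_1\leq B\). Moreover \(\|u_k(0)\|_1\) is bounded in terms of \(M\). From \eqref{est:energy} and \eqref{est:recover} we obtain
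\[
\|u(t)\|_s\leq C_1\qquad\text{if }Bt\leq1,
\]
where \(C_1\geq M\) does not depend on \(R\). By interpolation,
\[
\|u(t)-u(0)\|_{s-1}\leq(2RBt)^{1/2}.
\]
Choose \(R=2C_1\), and then \(T>0\) with \(BT\leq1\) and \((2RBT)^{1/2}\leq\eta/4\). Both bounds in \eqref{est:boot} improve by a factor of two. By continuity, \(u^\nu\) exists on \([0,T]\) and
\begin{equation}\label{est:uniform}
\|u^\nu\|_s\leq C_1,\qquad\|u^\nu-\phi\|_{s-1}\leq\eta/2.
\end{equation}

\subsection{Existence of a solution}
For \(\nu'>\nu\), the difference \(v=u^{\nu'}-u^\nu\) solves
\begin{equation}\label{eq:diff}
J\partial_tv=\Pi_{\nu'}(\overline Pv+h),\qquad\overline P=\int_0^1L(u^\nu+\theta v)\,d\theta+\Lambda,
\end{equation}
where
\[
h=\cN(t,u^{\nu'})-\cN(t,u^\nu)-\Lambda v+(I-\Pi_\nu)\big(G(u^\nu)+\cN(t,u^\nu)\big).
\]
The curves \(u^\nu+\theta v\) are \(B\)-admissible. Since \(G(u^\nu)+\cN(t,u^\nu)\) is bounded in \(H^{s-2}\subset H^3\), the estimate \eqref{est:Nlip} gives \(\|h\|_1\lesssim\|v\|_1+\nu^{-2}\). By Proposition \ref{propn:energy} and Gr\"onwall's inequality, \(u^\nu\) is Cauchy in \(C([0,T];H^1)\). By \eqref{est:uniform} it converges in \(C([0,T];H^{s-1})\). The limit \(u\) satisfies \eqref{est:uniform} and is an \(H^s\) solution of \eqref{eq:pde}.

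It remains to show that \(u\) is continuous in \(H^s\). By Proposition \ref{propn:jet}(a), \(\bu^\nu\) converges to \(\bu=\cJ_I(t,u)\) in \(C([0,T];X^{s-1})\) and is bounded in \(X^s\). In particular \(u_k^\nu(t)\rightharpoonup u_k(t)\) in \(H^1\). Using \eqref{est:Lbd} and Proposition \ref{propn:Q}(a), we pass to the limit in \eqref{eq:top} weakly in \(H^{-1}\). Thus \(u_k\in L^\infty H^1\) solves \eqref{eq:lin} with \(\Pi=I\) and source \(Q_k-\Lambda u_k\in L^\infty H^1\). Proposition \ref{propn:linWP} gives \(u_k\in C([0,T];H^1)\), and \eqref{est:recoverdiff} then gives \(u\in C([0,T];H^s)\).

\subsection{Uniqueness and continuous dependence}
Let \(\tilde u\) be any \(H^s\) solution. By interpolation it is continuous in \(H^{s-1}\). On any interval \([t_0,t_1]\subset[0,T]\) where \(\|\tilde u-\phi\|_{s-1}\leq\eta\), it solves the equation on all of \(\Omega\), and so it is admissible. We argue as for \eqref{eq:diff}, with the projections replaced by the identity, and obtain
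\begin{equation}\label{est:H1diff}
\|\tilde u(t)-u(t)\|_1\lesssim\|\tilde u(t_0)-u(t_0)\|_1,\qquad t_0\leq t\leq t_1.
\end{equation}
If \(\tilde u(t_0)=u(t_0)\), then by \eqref{est:uniform} this applies for a short time after \(t_0\). Uniqueness follows.

Now let \(\phi^l\to\phi\) in \(H^s\), within the class of data under consideration, and let \(u^l\) be the solutions. For large \(l\), the estimate \eqref{est:H1diff} holds on \([0,T]\) with a uniform constant. Hence \(u^l\to u\) in \(C([0,T];H^{s-1})\). The functions \(v^l=u^l_k\) and \(v=u_k\) solve \eqref{eq:lin} with operators \(P^l,P\) and sources \(h^l,h\) as in \eqref{eq:top}. By Proposition \ref{propn:jet}(a), \(v^l(0)\to v(0)\) in \(H^1\). By \eqref{est:Qk} and \eqref{est:recoverdiff},
\begin{equation}\label{est:hdiff}
\|h^l(t)-h(t)\|_1+\|u^l(t)-u(t)\|_s\lesssim\|v^l(t)-v(t)\|_1+o(1)
\end{equation}
as \(l\to\infty\), uniformly in \(t\).

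Given \(\epsilon>0\), Proposition \ref{propn:linWP} provides \(y\in L^\infty H^3\) solving \(J\partial_ty=Py+\tilde h\) with
\[
\|y(0)-v(0)\|_1+\|\tilde h-h\|_{L^1H^1}\leq\epsilon.
\]
Then \(\|y-v\|_{L^\infty H^1}\lesssim\epsilon\), and
\[
J\partial_t(v^l-y)=P^l(v^l-y)+h^l-\tilde h+(P^l-P)y.
\]
The last term tends to zero in \(L^\infty H^1\) by \eqref{est:Lbd}. Using \eqref{est:energy} and \eqref{est:hdiff},
\[
\|v^l(t)-v(t)\|_1\lesssim\epsilon+o(1)+\int_0^t\|v^l-v\|_1\,dt'.
\]
Gr\"onwall's inequality gives \(\limsup_l\|v^l-v\|_{L^\infty H^1}\lesssim\epsilon\). Since \(\epsilon\) is arbitrary, \eqref{est:hdiff} shows that \(u^l\to u\) in \(C([0,T];H^s)\). \qed

\section{Proof of Theorem \ref{thrm:gen}(b)}\label{sect:ill}

\subsection{Rescaling}
Fix \(x_0\in\Omega\) and an unstable point \(z_*\). The transpose of \(J^{-1}A\) is \(-AJ^{-1}\), which is similar to \(-J^{-1}A\). So the spectrum of \(J^{-1}A\) is symmetric about the origin. Hence, for some \(\xi_*\), the matrix \(J^{-1}A(z_*,\xi_*)\) has an eigenvalue \(\zeta_*\) with \(\re\zeta_*<0\). Let \(\mathbf e\) be an eigenvector in the complexification \(\C^{2N}\). In this subsection, \(i\) is the imaginary unit of that complexification.

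Take a small circle \(\Gamma\subset\{\re\zeta<0\}\) around \(\zeta_*\) that avoids the spectrum. Choose a closed ball \(D\subset U\) about \(z_*\), and \(\chi\in C_c^\infty(\R^d)\) with \(\chi(\xi_*)=1\), such that \(\Gamma\) avoids the spectrum of \(J^{-1}A(z,\xi)\) for all \(z\in D\) and \(\xi\in\operatorname{supp}\chi\). For \(z\in D\), \(t\geq0\) and \(x\in\R^d\), define
\[
\Theta_z(t,x)=\re\int_{\R^d}e^{ix\cdot\xi}\,\frac{\chi(\xi)}{2\pi i}\oint_\Gamma e^{t\zeta}\big(\zeta-J^{-1}A(z,\xi)\big)^{-1}\mathbf e\,d\zeta\,d\xi.
\]
This function solves the frozen equation
\begin{equation}\label{eq:frozen}
J\partial_t\Theta_z=-A^{jl}(z)\partial_j\partial_l\Theta_z.
\end{equation}
There is \(c>0\) such that, for all \(\alpha,\beta\) and \(R\),
\begin{equation}\label{est:Theta}
|\partial_x^\alpha\partial_z^\beta\Theta_z(t,x)|\lesssim e^{-ct}(1+|x|)^{-R}.
\end{equation}
At \((t,z,\xi)=(0,z_*,\xi_*)\) the contour integral equals \(2\pi i\,\mathbf e\). Replacing \(\mathbf e\) by \(i\mathbf e\) if necessary and shrinking \(D\), we may assume that \(\Theta_z(0,\cdot)\not\equiv0\) for all \(z\in D\).

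Fix a smooth cutoff \(\chi_0\), supported in a coordinate ball about \(x_0\) and equal to \(1\) near \(x_0\). For \(\lambda\geq1\) set
\[
\theta_{z,\lambda}(t,x)=\chi_0(x)\,\lambda^{d/2}\,\Theta_z\big(\lambda^2t,\lambda(x-x_0)\big).
\]
For \(\phi\in H^m\) with \(Z\phi(x_0)\in D\), define
\[
\ell_\lambda(\phi)=\ip{J\partial_1^{m-1}\phi}{\theta_{Z\phi(x_0),\lambda}(0)}.
\]

\subsection{A necessary condition for existence}

\begin{propn}\label{propn:nec}
Suppose \(Z\phi(x_0)\in D\) and \eqref{eq:pde} has an \(H^m\) solution on some interval \([0,T]\). Then
\[
\sup_{\lambda\geq1}\lambda^2|\ell_\lambda(\phi)|<\infty.
\]
\end{propn}

\begin{proof}
Let \(z=Z\phi(x_0)\). Since \(Zu\) is continuous, we can reduce \(T\) and find a ball \(\mathcal B\) about \(x_0\) such that \(Zu\) maps \([0,T]\times\mathcal B\) into a compact subset of \(U\). We cut off \(F\) away from this subset. By \eqref{est:Theta}, changing \(\chi_0\) alters \(\ell_\lambda(\phi)\) by \(O(\lambda^{-R})\) for every \(R\). So we may assume \(\operatorname{supp}\chi_0\subset\mathcal B\).

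By \eqref{est:tri}, \(\cN(t,u)\in L^\infty H^m\). The equation then gives \(\partial_tu\in L^\infty H^{m-2}(\mathcal B)\). Since \(m-3>\frac d2\), the function \(Zu\) is Lipschitz on \([0,T]\times\mathcal B\), and there
\begin{equation}\label{est:freeze}
|A^{ij}(Zu)-A^{ij}(z)|\lesssim|x-x_0|+t.
\end{equation}

Let \(v=\partial_1^{m-1}u\in L^\infty H^1\cap C([0,T];L^2)\). We claim that on \([0,T]\times\mathcal B\),
\begin{equation}\label{eq:veqn}
J\partial_tv=-\partial_i\big(A^{ij}(Zu)\partial_jv\big)+h,\qquad h\in L^\infty L^2(\mathcal B).
\end{equation}
The terms \(\partial_1^{m-1}(F_u(Zu))\) and \(\partial_1^{m-1}\cN\) lie in \(L^\infty L^2\). The difference
\[
\partial_1^{m-1}\big(F_{p_i}(Zu)\big)-A^{ij}(Zu)\partial_jv
\]
consists of \(F_{p_iu}(Zu)v\in L^\infty H^1\) and terms
\[
\Phi(Zu)\,\partial_1^{a_1}Zu\cdots\partial_1^{a_l}Zu,\qquad l\geq2,\quad a_j\geq1,\quad\sum a_j=m-1.
\]
Here \(\partial_1^aZu\in H^{(m-2)-(a-1)}\) and \(\sum(a_j-1)\leq m-3\). So these terms also lie in \(L^\infty H^1\), by \eqref{est:prod} with \(r=m-2\). This proves \eqref{eq:veqn}.

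Write \(\theta=\theta_{z,\lambda}\). By \eqref{eq:frozen},
\[
J\partial_t\theta=-A^{ij}(z)\partial_i\partial_j\theta+\mathcal R,
\]
where \(\mathcal R\) is supported in \(\operatorname{supp}\nabla\chi_0\), away from \(x_0\). From \eqref{est:Theta} and scaling,
\begin{equation}\label{est:theta}
\|\theta(t)\|_0+\big\|(|x-x_0|+t)\nabla\theta(t)\big\|_0+\|\mathcal R(t)\|_0\lesssim e^{-c\lambda^2t/2}.
\end{equation}
Using \(J^T=-J\) and \((A^{ij})^T=A^{ji}\), we compute
\[
\frac d{dt}\ip{Jv}{\theta}=\ip{(A^{ij}(Zu)-A^{ij}(z))\partial_jv}{\partial_i\theta}+\ip h\theta-\ip v{\mathcal R}.
\]
By \eqref{est:freeze} and \eqref{est:theta}, the right-hand side is \(O(e^{-c\lambda^2t/2})\). Integrating over \([0,T]\) gives
\[
|\ell_\lambda(\phi)|\lesssim e^{-c\lambda^2T/2}+\lambda^{-2}\lesssim\lambda^{-2}.\qedhere
\]
\end{proof}

\subsection{Generic data}
Let \(\mathcal O\) be the open set of \(\phi\in\cM\) for which \(Z\phi(x_0)\) lies in the interior of \(D\). As \(x_0\) and \(z_*\) vary, these sets cover all data in \(\cM\) that take an unstable value. Since \(\cM\) is separable, countably many of them suffice. By Proposition \ref{propn:nec}, it is enough to show that each set
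\[
\mathcal F_R=\Big\{\phi\in\mathcal O:\sup_{\lambda\geq1}\lambda^2|\ell_\lambda(\phi)|\leq R\Big\},\qquad R\in\mathbb N,
\]
is nowhere dense. Each \(\ell_\lambda\) is continuous, so \(\mathcal F_R\) is closed in \(\mathcal O\). We show that its interior is empty.

Let \(\phi\in\mathcal F_R\) and \(z=Z\phi(x_0)\). The function \(\Theta_z(0)\) is a non-zero Schwartz function, so \(\partial_1^{m-1}\Theta_z(0)\not\equiv0\). We can therefore choose \(\Psi\in C_c^\infty(\R^d\setminus\{0\};\R^{2N})\) with
\[
c_0=\ip{J\partial_1^{m-1}\Psi}{\Theta_z(0)}\neq0.
\]
For small \(\epsilon>0\) and large \(\lambda\), set
\[
h_\lambda(x)=\epsilon\lambda^{\frac d2-s}\Psi(\lambda(x-x_0)).
\]
Then \(\|h_\lambda\|_s\lesssim\epsilon\), \(\|h_\lambda\|_0\lesssim\lambda^{-s}\) and \(Zh_\lambda(x_0)=0\). By \eqref{cond:M} there is \(\phi_\lambda\in\cM\) with
\[
\|\phi_\lambda-\phi-h_\lambda\|_s\lesssim\lambda^{-s}.
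\]
In particular \(Z\phi_\lambda(x_0)=z+O(\lambda^{-s})\). So \(\phi_\lambda\in\mathcal O\) for large \(\lambda\). By \eqref{est:Theta}, the test functions defining \(\ell_\lambda(\phi_\lambda)\) and \(\ell_\lambda(\phi)\) differ by \(O(\lambda^{-s})\) in \(L^2\). It follows that
\[
\ell_\lambda(\phi_\lambda)=\ell_\lambda(\phi)+\epsilon c_0\lambda^{m-1-s}+O(\lambda^{-s}).
\]
Since \(m-1-s>-2\) and \(s>2\), we have \(\lambda^2|\ell_\lambda(\phi_\lambda)|\to\infty\). Thus for large \(\lambda\) we have \(\phi_\lambda\notin\mathcal F_R\) and \(\|\phi_\lambda-\phi\|_s\lesssim\epsilon\). As \(\epsilon\) is arbitrary, \(\phi\) is not an interior point. \qed

\section{Proofs of Theorem \ref{thrm:KS}, Corollary \ref{cor:PBE} and Theorem \ref{thrm:Skyrme}}\label{sect:apps}

\subsection{The Kohn--Sham equations}
On \(U=\{u\neq0\}\) we take
\[
F(u,p)=\tfrac14|p|^2+\tfrac12f(\rho,g),\qquad\rho=|u|^2,\quad g_i=2u\cdot p_i.
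\]
Then \(F_u=f_\rho u+f_{g_i}p_i\) and \(F_{p_i}=\frac12p_i+f_{g_i}u\), so \(G(u)=-\frac12\Delta u+v_{xc}u\). Thus \eqref{eq:KS} has the form \eqref{eq:pde} with \(W=0\), and
\[
A(z,\xi)=\tfrac12|\xi|^2I+2\,(\xi\cdot\partial_g^2f\,\xi)\,u\otimes u.
\]
This matrix has the eigenvalue \(\frac12\xi\cdot S\xi\) on \(\R u\) and the eigenvalue \(\frac12|\xi|^2\) on the orthogonal complement. So \(z\) is elliptic exactly when \(S>0\). The plane spanned by \(u\) and \(Ju\) is invariant under \(J^{-1}A\), and the eigenvalues there satisfy
\[
\zeta^2=-\tfrac14|\xi|^2\,\xi\cdot S\xi.
\]
So \(z\) is unstable if \(S\) has a negative eigenvalue. Parts (a) and (b) of Theorem \ref{thrm:KS} now follow from Theorem \ref{thrm:gen} with \(d=3\).

For part (c) it suffices to show that the open set in part (b) is dense in \(\cM^s\). A convex function on \(\R^3\) that is bounded above is constant. Hence \(f_0\) fails to be convex on some ball \(\{|g|\leq R\}\). The functions
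\[
g\mapsto\tfrac18\rho^{1/3}|g|^2+\rho^{-4/3}f(\rho,\rho^{4/3}g)
\]
converge pointwise to \(f_0\), so for small \(\rho\) they also fail to be convex on this ball. Their Hessians are \(\frac14\rho^{1/3}S(\rho,\rho^{4/3}g)\). Thus for every small \(\rho>0\) there is \(g_\rho\) with \(|g_\rho|\leq R\rho^{4/3}\) such that \(S(\rho,g_\rho)\) has a negative eigenvalue.

Compactly supported data are dense in \(\cM^s\), by truncation and re-orthogonalisation. Given such a datum \(\phi\), choose a point \(x_0\) outside its support and a cutoff \(\chi_0\), equal to \(1\) near \(x_0\), whose support is disjoint from that of \(\phi\). Set
\[
h(x)=\chi_0(x)\Big(\sqrt\rho+\frac{g_\rho\cdot(x-x_0)}{2\sqrt\rho}\Big).
\]
Then \(\|h\|_s=O(\sqrt\rho)\), and at \(x_0\) we have \(h^2=\rho\) and \(\nabla(h^2)=g_\rho\). Replace \(\phi_1\) by
\[
\big(1-\|h\|_0^2/n_1\big)^{1/2}\phi_1+h.
\]
The new datum lies in \(\cM^s\), belongs to the open set in part (b), and tends to \(\phi\) as \(\rho\to0\). This completes the proof of Theorem \ref{thrm:KS}. \qed

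\subsection{The PBE functional}
Let \(k_F=(3\pi^2\rho)^{1/3}\). The spin-unpolarised functional of \cite{PBE} is \(f=f_x+f_c\), where
\[
f_x=-\frac{3k_F\rho}{4\pi}\,h_x\Big(\frac{|g|^2}{4k_F^2\rho^2}\Big),\qquad h_x(y)=1+\kappa-\frac\kappa{1+\mu y/\kappa},
\]
and
\begin{gather*}
f_c=\rho\,\varepsilon_c(\rho)+\rho\,H\Big(\frac{\pi|g|^2}{16k_F\rho^2}\Big),\qquad H(\tau)=\gamma\log\Big(1+\frac\beta{\gamma a}h_c(a\tau)\Big),\\
h_c(y)=1-\frac1{1+y+y^2},\qquad a=\frac\beta\gamma\big(e^{-\varepsilon_c(\rho)/\gamma}-1\big)^{-1}.
\end{gather*}
The constants are \(\kappa=0.804\), \(\beta=0.066725\), \(\mu=\beta\pi^2/3\) and \(\gamma=(1-\log2)/\pi^2\). The function \(\varepsilon_c\) is the parametrisation \cite{PW} of the correlation energy of the uniform gas. We use only that it is smooth and negative, and that \(\rho^{-1/3}\varepsilon_c(\rho)\to-c_*<0\) as \(\rho\to0\). By PBE exchange with local correlation we mean \(f=f_x+\rho\,\varepsilon_c\).

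For \(y=c|g|^2\), the Hessian of a function \(g\mapsto h(y)\) has the eigenvalues \(2ch'(y)\) and \(c(2h'(y)+4yh''(y))\).

\textbf{Exchange.} The function \(h_x\) is concave and \(h_x'(0)=\mu\). Therefore
\begin{equation}\label{est:exchange}
4\rho\,\partial_g^2f_x\geq-\frac{3\mu}{2\pi k_F}I,
\end{equation}
with equality at \(g=0\). The identity \(k_F=3\mu/(2\pi)\) holds exactly at \(\rho=\rho_c\). With local correlation, we thus have \(S>0\) whenever \(\rho>\rho_c\). If instead \(0<\min\rho_0<\rho_c\) on \(\T^3\), then \(\nabla\rho_0=0\) at a minimum point, and \(S\) is negative definite there.

\textbf{Correlation.} Writing \(D_y=1+y+y^2\), we have
\[
h_c'=\frac{1+2y}{D_y^2},\qquad h_c''=-\frac{6y(1+y)}{D_y^3}.
\]
For \(y\geq0\) this gives \(0\leq h_c'\leq1\) and \(yh_c'\leq h_c\). Since \(D_y\geq3y\) and \(D_y\geq1+y\), it also gives \(yh_c''\geq-\frac23\). Put \(y=a\tau\) and \(q=\frac\beta{\gamma a}h_c(y)\geq0\). Then \(H'=\beta h_c'/(1+q)\geq0\), and
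\[
\tau H''=\frac{\beta\,yh_c''}{1+q}-\frac{\beta^2}{\gamma a}\,\frac{y(h_c')^2}{(1+q)^2}\geq-\frac{2\beta}3-\frac{\beta q}{(1+q)^2}\geq-\frac{11\beta}{12}.
\]
The eigenvalues of \(4\rho\,\partial_g^2f_c\) are \(\frac\pi{4k_F}\) times \(2H'\) and \(2H'+4\tau H''\). Together with \eqref{est:exchange}, this shows that for the full functional
\[
S\geq\Big(1-\frac1{k_F}\Big(\frac{3\mu}{2\pi}+\frac{11\pi\beta}{12}\Big)\Big)I\geq\Big(1-\frac{0.3}{k_F}\Big)I.
\]
If \(\rho>10^{-3}\), then \(k_F^3>0.029>(0.3)^3\), and so \(S>0\).

\textbf{Low density.} Substitute \(\rho^{4/3}g\) for \(g\) and let \(\rho\to0\). The argument of \(h_x\) equals \(c_1|g|^2\) for a constant \(c_1>0\). The argument \(\tau\) of \(H\) is a constant multiple of \(\rho^{1/3}|g|^2\), and \(\rho^{1/3}a\to\beta/c_*\). So \(a\tau\to c_2|g|^2\) for some \(c_2>0\), and \(\rho^{-1/3}H\to c_*h_c(c_2|g|^2)\). For the full functional, the limit \eqref{defn:f0} is therefore
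\[
f_0(g)=-c_3h_x(c_1|g|^2)-c_*\big(1-h_c(c_2|g|^2)\big),\qquad c_3>0.
\]
With local correlation the second term is replaced by \(-c_*\). In both cases \(f_0\) is negative. In both cases it equals a constant plus \(c_4|g|^{-2}+O(|g|^{-4})\) as \(|g|\to\infty\), with \(c_4>0\), so it is not constant. Corollary \ref{cor:PBE} now follows from Theorem \ref{thrm:KS}. \qed

\subsection{The Skyrme functional}
Let \(2F\) be the part of \eqref{defn:Skyrme} that contains derivatives, and let \(2W=W_0+|\psi|^{2\alpha}W_1\). The function \(|\psi|^{2\alpha}W_1\) is smooth away from the origin and homogeneous of degree \(4+2\alpha>4\). Hence \(W\in C^4\) and \(\nabla W(0)=0\). The Coulomb terms have the form \(\mathcal C\), so the equations have the form \eqref{eq:pde}, with \(F_u(0)=0\).

Since \(F\) is a quadratic form in the gradient, \(A(z,\xi)v\cdot v\) is obtained from \(2F\) by replacing \(\partial_j\psi\) with \(\xi_jv\). Under this substitution \(\nabla\rho_q\) and \(\mathbf j_q\) become parallel to \(\xi\), while \(\mathbf J_q\) and \(\nabla\times\mathbf s_q\) become orthogonal to \(\xi\). So the spin-orbit terms make no contribution.

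Let \(|\xi|=1\), and write
\[
\psi_q=\sqrt{\rho_q}\,\hat\psi_q,\qquad v_q=(x_q+iy_q)\hat\psi_q+v_q^\perp,
\]
where \(|\hat\psi_q|=1\), \(x_q,y_q\in\R\) and \(\hat\psi_q^\dagger v_q^\perp=0\). The substitution turns \(\tau_q\), \(\nabla\rho_q\) and \(\mathbf j_q\) into \(|v_q|^2\), \(2\sqrt{\rho_q}\,x_q\xi\) and \(\sqrt{\rho_q}\,y_q\xi\). Therefore
\[
A(z,\xi)v\cdot v=\sum_qB_q|v_q^\perp|^2+x\cdot\mathsf Xx+y\cdot\mathsf Yy,
\]
where
\begin{align*}
y\cdot\mathsf Yy&=\sum_qB_qy_q^2-\sum_{q,q'}C^\tau_{qq'}\sqrt{\rho_q\rho_{q'}}\,y_qy_{q'}\\
&=\sum_qb_qy_q^2+C^\tau_{\mathrm{np}}\big(\sqrt{\rho_{\mathrm p}}\,y_{\mathrm n}-\sqrt{\rho_{\mathrm n}}\,y_{\mathrm p}\big)^2.
\end{align*}
By hypothesis \(B_q>0\) and \(\mathsf Y>0\). So \(z\) is elliptic exactly when \(\mathsf X>0\), and in particular \(z=0\) is elliptic. For \(\phi\in H^5\) the set \(Z\phi(\Omega)\cup\{0\}\) is compact. Theorem \ref{thrm:gen}(a) with \(s=5\) now gives the first assertion of Theorem \ref{thrm:Skyrme}.

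Suppose next that \(\mathsf X\) has a negative eigenvalue, so that \(\psi\neq0\). On the invariant subspace \(\{v^\perp=0\}\), the matrix \(J^{-1}A\) acts by \((x,y)\mapsto(\mathsf Yy,-\mathsf Xx)\). Its square contains the block \(-\mathsf Y\mathsf X\), which is similar to \(-\mathsf Y^{1/2}\mathsf X\mathsf Y^{1/2}\) and so has a positive eigenvalue. Hence \(J^{-1}A\) has a non-zero real eigenvalue and \(z\) is unstable. On \(U=\{\psi\neq0\}\) the potential \(W\) is smooth, and we absorb it into \(F\) without changing \(A\). The orthonormal data satisfy \eqref{cond:M} for the same reason as \(\cM^s\). Theorem \ref{thrm:gen}(b) gives the second assertion. \qed

\end{document}
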